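\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}
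\newcommand{\bB}{\mathbf B}\newcommand{\one}{\mathbf 1}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newcommand{\sat}{\mathrm{sat}}\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}\newcommand{\HH}{\mathrm{HH}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ob}{Ob}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lab}{Lab}\DeclareMathOperator{\Ar}{Ar}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Modular invariance of the secondary Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

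\begin{abstract}
We determine the symmetries of the secondary Chern character. On To\"en's secondary $K$-theory, we lift it to a morphism of $E_\infty$-ring spectra that is invariant under the entire framed diffeomorphism group $T^2\rtimes\Br_3$ of the torus. On the motivic secondary $K$-theory of Hoyois, Scherotzke, and Sibilla, we show that the only mapping classes preserving it in general are the powers of one Dehn twist. This answers a question of these authors. As an application, we show that the first theory is not the connective cover of the second. Our main tool is an additive state sum attached to an arrangement of lines on a flat torus.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In this paper, we determine which symmetries of the torus are respected by the secondary Chern character of \cite{TV,HSS}. The answer depends on which of two definitions of secondary $K$-theory is used, and this allows us to tell the two apart. We begin by recalling these definitions and the question that they raise.

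\subsection{Secondary $K$-theory and the double loop stack}

Let $X$ be a spectral prestack, or more generally a Tannakian prestack \cite[\S6.1]{HSS}, over a fixed affine base. Let $\Cat^\sat(X)$ be the symmetric monoidal $\infty$-category of sheaves of saturated (that is, smooth and proper) categories on $X$. To\"en's secondary $K$-theory $K^{(2)}(X)$ is the Waldhausen $K$-theory of $\Cat^\sat(X)$, with the fully faithful functors as cofibrations \cite[\S5.4]{To}. Hoyois, Scherotzke, and Sibilla first pass to a stable $\infty$-category $\Mot^\sat(X)$ of noncommutative motives, and they define $\K^{(2)}(X)$ to be its nonconnective $K$-theory. There is a comparison map
\begin{equation}\label{eqn:can}
K^{(2)}(X)\to\K^{(2)}(X),
\end{equation}
and they suggest that it is a connective cover when $X$ is the spectrum of a ring \cite[Remark 6.18]{HSS}.

Write $T^2=S^1\times S^1$ and $\cL^2X=X^{T^2}$. Theorem 1.1 of \cite{HSS} refines the secondary Chern character of To\"en and Vezzosi to a morphism of $E_\infty$-ring spectra
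\[
\ch^{(2)}\colon\K^{(2)}(X)\to\cO(\cL^2X)^{hT^2}.
\]
It is obtained by taking a trace along the first circle and then along the second.

The torus has many more symmetries than its translations. The diffeomorphism group of $T^2$ with its invariant framing is
\[
G\simeq T^2\rtimes\Br_3,
\]
where the braid group $\Br_3$ acts through its quotient $\SL_2(\Z)$ \cite[Theorem X]{AFH}. The two-dimensional cobordism hypothesis implies that the character of an individual sheaf of categories is $G$-invariant. Ben-Zvi and Nadler proved directly that secondary traces are invariant under generators of $\SL_2(\Z)$ \cite{BN}; see also \cite{CP}. This takes care of the group $\pi_0K^{(2)}(X)$. Hoyois, Scherotzke, and Sibilla ask whether the map of spectra $\ch^{(2)}$ is $G$-invariant \cite[Remark 6.21]{HSS}.

The difficulty is that the additivity of $\ch^{(2)}$ is proved by cutting the torus along a preferred family of circles. Moreover, additivity is not a general feature of two-dimensional field theories. With other framings, the torus computes the traces of powers of the Serre functor on Hochschild homology, and these are not additive.

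\subsection{Modular invariance}

For To\"en's secondary $K$-theory, the question has a positive answer, with no hypothesis on $X$ or on the base.

\begin{theorem}[see Theorems \ref{thm:construction} and \ref{thm:comparison}]\label{thm:A}
There is a morphism of $E_\infty$-ring spectra
\[
\ch^{(2)}_G\colon K^{(2)}(X)\to\cO(\cL^2X)^{hG}
\]
and a commutative square of spectra
\[
\begin{tikzcd}
K^{(2)}(X)\ar[r,"\ch^{(2)}_G"]\ar[d] & \cO(\cL^2X)^{hG}\ar[d]\\
\K^{(2)}(X)\ar[r,"\ch^{(2)}"] & \cO(\cL^2X)^{hT^2},
\end{tikzcd}
\]
both natural in the Tannakian prestack $X$.
\end{theorem}

For the motivic theory the answer is negative, and we find the exact group of symmetries. Let $\delta\in\SL_2(\Z)$ be a Dehn twist along the first circle.

\begin{theorem}[see Propositions \ref{prop:dehn} and \ref{prop:stabilizer}]\label{thm:B}
The character $\ch^{(2)}$ lifts to a natural morphism of $E_\infty$-ring spectra
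\[
\K^{(2)}(X)\to\cO(\cL^2X)^{h(T^2\rtimes\langle\delta\rangle)}.
\]
If $X=\Spec F$, where $F$ is a field of transcendence degree at least $2$ over the base $\Q$, then the powers of $\delta$ are the only elements of $\GL_2(\Z)$ that fix the image of $\pi_*\K^{(2)}(X)$ in $\pi_*\cO(\cL^2X)$ pointwise.
\end{theorem}

The same computation shows that Theorem \ref{thm:A} does not extend to orientation-reversing diffeomorphisms. Together, the two theorems show that \eqref{eqn:can} is not a connective cover.

\begin{corollary}[see \S\ref{sub:symbols}]\label{cor:C}
Let $F$ be a field of characteristic zero and let $2\leq n\leq\operatorname{trdeg}_\Q F$. Then $\pi_{n+1}K^{(2)}(F)\to\pi_{n+1}\K^{(2)}(F)$ is not surjective, even rationally. For $F=\mathbb C$, its cokernel has infinite rank for every $n\geq2$.
\end{corollary}

\begin{remark}
Since \cite{HSS}, the secondary Chern character has been shown to satisfy a Riemann--Roch theorem \cite{HSSS}, and the motivic theory has been characterized by universal properties \cite{MGS} and extended to higher categorical levels \cite{Mat}. Both \cite[\S0.4.4]{MGS} and \cite{AFH} look toward a secondary cyclotomic trace, built on the symmetries of the framed torus. By Theorem \ref{thm:B}, a trace on $\K^{(2)}$ that recovers $\ch^{(2)}$ cannot have all these symmetries. Theorem \ref{thm:A} provides the invertible ones on $K^{(2)}$. We do not construct Frobenius maps, and we do not decide whether \eqref{eqn:can} is an isomorphism in degrees at most $2$.
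\end{remark}

\subsection{The structure of the paper}

In Section \ref{sec:statesums}, we attach a state sum to every generic arrangement of closed geodesics on a flat torus, and we show that pairs of such arrangements can be used to model $BG$. The state sum is a combinatorial substitute for the factorization homology of $2$-categories in the sense of \cite{AFR}.

In Section \ref{sec:invariance}, we prove that the state sum does not change when we delete a line labeled by the unit category, and that it is additive in semiorthogonal decompositions. Neither statement singles out a circle in the torus.

In Section \ref{sec:character}, we prove Theorem \ref{thm:A}. To evaluate a state sum, we superimpose a second arrangement labeled by the unit, and then delete the first one. We pass to $K$-theory by means of the $S_\bullet$-construction, following the model of the Dennis trace in \cite{DM} and \cite[\S6]{GeH}. The two-dimensional cobordism hypothesis is not used, and we do not compare our invariance data with those that it provides on objects.

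Finally, in Section \ref{sec:motivic}, we prove Theorem \ref{thm:B} and Corollary \ref{cor:C} by computing the secondary Chern character of Milnor symbols.

\subsection{Terminology and notation}

Throughout, $\cE$ is a small, stable, idempotent complete, rigid symmetric monoidal $\infty$-category, so that $\Spec\cE$ is a Tannakian affine scheme. We set $\cV=\Ind(\cE)$, with unit $\one$, and we write $\End(\one)$ for the $E_\infty$-ring spectrum of endomorphisms of the unit. All our constructions are functorial in $\cE$.

Enriched categories are \emph{flagged}: they are categorical algebras in the sense of \cite{GH}, with a specified space of objects. A \emph{$\cV$-$2$-category} $\cD$ is a category enriched in $\cV$-categories. It has a space of objects $\Ob\cD$, and parallel $1$-morphisms $f,g$ determine an object $\Hom(f,g)\in\cV$. We denote by $\cC$ the symmetric monoidal $\cV$-$2$-category of saturated $\cE$-linear categories, and by $u=\cE$ its unit object. Every $1$-morphism of $\cC$ has a right adjoint \cite[Corollary 4.18]{HSS}. A family of objects \emph{generates} an $\cE$-linear category if it is contained in no proper thick $\cE$-linear subcategory.

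\section{State sums on the torus}\label{sec:statesums}

\subsection{Arrangements of lines}

A \emph{flat torus} $\Sigma$ is a torsor under $V/\Lambda$, where $\Lambda$ is a lattice in an oriented real plane $V$. A \emph{height} on $\Sigma$ is a nonzero linear form $\theta$ on $V$, up to positive scalars. Given a height, a \emph{line} is a closed geodesic whose direction is not in $\ker\theta$. We direct it so that $\theta$ increases.

\begin{definition}
An \emph{arrangement} $\Gamma$ is a finite set of lines, not all parallel, no three of which pass through a common point.
\end{definition}

An arrangement decomposes $\Sigma$ into vertices, directed edges, and faces. Each face $p$ lifts to a compact convex polygon in the plane. Its boundary consists of two directed paths from its lowest to its highest vertex, the left path $s_p$ and the right path $t_p$. We regard $p$ as a $2$-cell $s_p\Rightarrow t_p$. For $k\geq0$, let $\Gamma^{[k]}$ be the cell decomposition obtained by replacing each edge with $k+1$ parallel copies, numbered from left to right and separated by $k$ new two-sided faces. Let $F(\Gamma^{[k]})$ be the strict $2$-category freely generated by these cells.

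\begin{lemma}\label{lem:pasting}
The $2$-category $F(\Gamma^{[k]})$ is the colimit of its generating cells in the $\infty$-category of flagged $(\infty,2)$-categories.
\end{lemma}

\begin{proof}
The pasting theorem of \cite{HORR} states that the strict $2$-category generated by a planar pasting scheme, whose mapping categories are posets, is the colimit of its cells as an $(\infty,2)$-category. This remains true in the flagged setting. Indeed, the comparison map from the flagged colimit is an equivalence on underlying flagged $1$-categories, both being free on the same graph. It is also an equivalence on spaces of $2$-morphisms, because these are unchanged by completion.

The universal cover of $\Sigma$ is an increasing union of parallelograms bounded by lifts of lines of $\Gamma$. Each of them is a pasting scheme, since its lowest vertex is its only source and its highest vertex is its only sink. Hence the assertion holds for the lifted decomposition. The lattice $\Lambda$ acts freely on the objects of the resulting $2$-category, so the strict quotient $F(\Gamma^{[k]})$ is also the homotopy quotient.
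\end{proof}

Call a functor between two such $2$-categories \emph{active} if each face of the target occurs exactly once in all the images of the faces of the source. An inclusion of arrangements $\Gamma'\subset\Gamma$ and a map $\alpha\colon[k']\to[k]$ in $\Delta$ determine an active functor
\begin{equation}\label{eqn:active}
F(\Gamma'^{[k']})\to F(\Gamma^{[k]}).
\end{equation}
It sends the $j$th copy of an edge to the path formed by the $\alpha(j)$th copies of its segments. It sends a face to the pasting composite of the region between the images of its two sides. Since pasting composites in the plane are unique, these functors are strictly compatible with composition.

\subsection{The state sum}

Let $\cD$ be a $\cV$-$2$-category, and let $A$ be a labeling of the vertices of $\Gamma$ by objects of $\cD$. We set
\begin{equation}\label{eqn:Z0}
Z_0(\Gamma^{[k]},\cD;A)=\colim_f\ \bigotimes_p\Hom(f(s_p),f(t_p))\in\cV.
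\end{equation}
Here $f$ ranges over the space of labelings of the edges of $\Gamma^{[k]}$ by $1$-morphisms compatible with $A$, and $p$ ranges over the faces of $\Gamma^{[k]}$. If $Y$ is a space mapping to the space of vertex labelings, we write $Z_0(\Gamma^{[k]},\cD;Y)$ for the colimit of \eqref{eqn:Z0} over $Y$.

\begin{proposition}\label{prop:functorial}
The object $Z_0(\Gamma^{[k]},\cD;Y)$ is contravariantly functorial for active functors, given compatible maps between the spaces $Y$. It is also a lax symmetric monoidal functor of $(\cD,Y)$. A functor from $F(\Gamma^{[k]})$ to the space $\Ob\cD$, together with a lift of its vertex labeling to $Y$, determines a morphism $\one\to Z_0(\Gamma^{[k]},\cD;Y)$, compatibly with these structures.
\end{proposition}

\begin{proof}
Write $F=F(\Gamma^{[k]})$, and let $\Phi$ be its set of faces. Any $v\in\cV$ is the colimit of the projection $\cE_{/v}\to\cE$, and $v\mapsto\cE_{/v}$ is a lax symmetric monoidal functor from $\cV$ to $\infty$-categories over $\cE$. Let $N_m$ denote the space of chains of $m$ composable morphisms in an $\infty$-category. Replacing each object of $2$-morphisms $v$ of $\cD$ by $N_m(\cE_{/v})$, we obtain a flagged $(\infty,2)$-category $\cD_m$ with a functor to $B^2N_m(\cE)$.

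By Lemma \ref{lem:pasting}, the simplicial space $\Map(F,\cD_\bullet)$ is the nerve of an $\infty$-category $\Lab(F,\cD)$. An object consists of a labeling $(A,f)$, objects $c_p\in\cE$, and morphisms $c_p\to\Hom(f(s_p),f(t_p))$ for $p\in\Phi$. This $\infty$-category is manifestly functorial in $F$, and lax symmetric monoidal in $\cD$.

For an $E_\infty$-monoid $E$, the same lemma gives $\Map(F,B^2E)\simeq E^\Phi$. This functor of $E$ is corepresented by the free $E_\infty$-monoid on $\Phi$. Morphisms between such free monoids are spans of finite sets, and an active functor induces the span associated with a map between the sets of faces. These spans have no automorphisms. Hence the summation map $E^\Phi\to E$ is coherently natural for active functors.

Taking $E=N_m(\cE)$, we obtain a natural functor
\[
\Lab(F,\cD)\to\cE,\qquad(A,f,c)\mapsto\bigotimes_pc_p.
\]
After pulling back to $Y$, its colimit in $\cV$ is $Z_0(\Gamma^{[k]},\cD;Y)$, since the tensor product preserves colimits. This proves the first two assertions. For the last one, take $c_p=\one$ for all $p$.
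\end{proof}

\begin{definition}
The \emph{state sum} of $\Gamma$ is the geometric realization
\[
Z(\Gamma,\cD;Y)=\bigl|Z_0(\Gamma^{[\bullet]},\cD;Y)\bigr|.
\]
\end{definition}

It is functorial for the deletion of lines, by \eqref{eqn:active}. It is lax symmetric monoidal because $\Delta^\op$ is sifted.

Fix the vertex labeling $A$, and let $\cD(e)$ be the $\cV$-category of $1$-morphisms between the labels of the endpoints of an edge $e$. Then $Z(\Gamma,\cD;A)$ is the cyclic bar construction of $\cX=\bigotimes_e\cD(e)$ with coefficients in the bimodule $(f,g)\mapsto\bigotimes_p\Hom(f(s_p),g(t_p))$. Such a bar construction computes the trace of the bimodule on the category of $\cX$-modules; see \cite[Proposition 4.24]{HSS} and \cite{Ber}. In particular it is \emph{Morita invariant}: it does not change if we restrict the edge labels along a fully faithful functor with generating image.

\subsection{Families of arrangements}\label{sub:families}

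The group $\Br_3$ is the preimage of $\SL_2(\Z)$ in the universal cover of $\SL_2(\mathbb R)$, and the circle of heights is equivalent to $\SL_2(\mathbb R)$. Hence $BG$ classifies flat tori with a height. Choose a CW complex $\bB\simeq BG$ carrying the universal such family $\Sigma\to\bB$.

Let $\cI$ be the set of triples $(U,\Gamma,\Gamma_0)$, where $U\subset\bB$ is a contractible open subset, and $\Gamma$ and $\Gamma_0$ are continuous families of arrangements over $U$. We require that, in every fiber, they have no common line and their union is an arrangement. We declare that $(U,\Gamma,\Gamma_0)\leq(U',\Gamma',\Gamma_0')$ if $U\subset U'$, $\Gamma\supset\Gamma'|_U$, and $\Gamma_0\supset\Gamma_0'|_U$. The following general position argument is of the kind used in \cite[\S6]{GRW}.

\begin{lemma}\label{lem:nerve}
The diagram $(U,\Gamma,\Gamma_0)\mapsto U$ induces an equivalence $|\cI|\simeq\bB$.
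\end{lemma}

\begin{proof}
By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, it suffices to show that, for every $b\in\bB$, the subposet $\cI_b$ of triples with $b\in U$ is weakly contractible. Consider a finite subset of $\cI_b$, possibly empty. Choose two arrangements $\Theta$ and $\Theta_0$ in $\Sigma_b$ that are in general position with respect to each other and to all the given lines. They extend with the same property over a small contractible neighborhood $U_0$ of $b$. The inequalities
\[
(U,\Gamma,\Gamma_0)\geq(U_0,\Gamma\cup\Theta,\Gamma_0\cup\Theta_0)\leq(U_0,\Theta,\Theta_0)
\]
then contract the finite subposet inside $\cI_b$.
\end{proof}

The cell structure of a family of arrangements is locally constant, and hence constant over $U$. Therefore the $2$-categories $F(\Gamma^{[k]})$ are contravariant functors on $\cI$, and the state sums are covariant functors.

Let $\Sigma_U$ be the space of sections of $\Sigma$ over $U$. It is a $1$-type, equivalent to any fiber. A vertex defines a section and an edge defines a path of sections, so there is a natural functor $F(\Gamma^{[k]})\to\Sigma_U$. By Proposition \ref{prop:functorial}, we obtain a natural lax symmetric monoidal transformation
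\begin{equation}\label{eqn:pointing}
\one[\Map(\Sigma_U,\Ob\cD)]\to Z(\Gamma,\cD).
\end{equation}
Here $\one[-]$ denotes the tensor of $\one$ with a space, and all vertex labelings are allowed on the right.

\section{Invariance properties of the state sum}\label{sec:invariance}

\subsection{Deleting a line}

The category $\cC(u,u)=\cE$ is generated by $\id_u$, whose endomorphism object is $\one$. Moreover, a saturated category $A$ is dualizable with dual $A^\op$ \cite[Proposition 4.15]{HSS}, so that $\cC(A,A')\simeq A^\op\otimes_\cE A'$. Hence the composition functor
\begin{equation}\label{eqn:kunneth}
\cC(A,u)\otimes\cC(u,A')\to\cC(A,A')
\end{equation}
is a fully faithful functor of $\cV$-categories with generating image.

\begin{proposition}\label{prop:delete}
Let $\Gamma'$ be an arrangement obtained from $\Gamma$ by deleting a line $\ell$. Let $A$ be a labeling of the vertices of $\Gamma$ by objects of $\cC$ that assigns $u$ to every vertex on $\ell$. Then $Z(\Gamma,\cC;A)\to Z(\Gamma',\cC;A)$ is an equivalence.
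\end{proposition}

\begin{proof}
By Morita invariance, we may compute the source using only the label $\id_u$ on the edges of $\ell$. The two-sided faces along $\ell$ then contribute factors $\one$. Each edge of $\Gamma'$ is cut by $\ell$ into segments that meet at vertices labeled $u$. By \eqref{eqn:kunneth}, composition along these segments defines a fully faithful functor
\[
\bigotimes_{e\not\subset\ell}\cC(e)\to\bigotimes_{e'\in\Gamma'}\cC(e')
\]
with generating image. We use it to compute the target.

The two bar constructions now have the same spaces of labels, and their two-sided faces contribute the same factors. It remains to show that, for each face $p'$ of $\Gamma'$, the pasting map
\[
\bigotimes_{p\subset p'}\Hom(f(s_p),f(t_p))\to\Hom(f(s_{p'}),f(t_{p'}))
\]
is an equivalence. The line $\ell$ cuts the convex polygon $p'$ along disjoint chords labeled $\id_u$. By induction, we may assume that there is a single chord.

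If its ends lie on opposite sides of $p'$, the pasting map has the form
\[
\Hom(g,g')\otimes\Hom(h,h')\to\Hom(hg,h'g'),
\]
where $g,g'$ have target $u$ and $h,h'$ have source $u$. This is an equivalence by \eqref{eqn:kunneth}. If both ends lie on the left side, or both on the right side, the map has one of the forms
\[
\Hom(c,\id_u)\otimes\Hom(hg,t)\to\Hom(hcg,t),\qquad
\Hom(s,hg)\otimes\Hom(\id_u,c)\to\Hom(s,hcg),
\]
where $c\in\cC(u,u)=\cE$. These are equivalences because $hcg\simeq c\otimes hg$ and $c$ is dualizable.
\end{proof}

\subsection{Flags of categories}

Let $Q$ be a finite set and let $n=(n_q)\in\Delta^Q$. An object of the iterated Waldhausen construction $S_n\Cat^\sat(\cE)$ is a diagram indexed by $\prod_q\Ar[n_q]$. It is determined by its total category $A$ and by flags of full subcategories
\[
0=A^q_0\subset A^q_1\subset\dots\subset A^q_{n_q}=A\qquad(q\in Q).
\]
Let $P^q_i\colon A\to A$ be the projector onto $A^q_i$, that is, the inclusion composed with its right adjoint.

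These projectors commute. This is clear within one flag. For $q\neq r$, the cofibration conditions say that the pushout of $A^q_i$ and $A^r_j$ over the corresponding entry $A'$ of the diagram embeds fully faithfully in $A$. After ind-completion, this pushout is the fiber product along the right adjoints. It follows that $P^q_iP^r_j$ and $P^r_jP^q_i$ are both the projector onto $A'$.

A \emph{weight} is a tuple $w=(w_q)$ with $1\leq w_q\leq n_q$. We order weights componentwise. Let $\gr_wA$ be the entry of the diagram at $(w_q-1,w_q)_q$. We identify it with the full subcategory $\bigcap_q\bigl(A^q_{w_q}\cap(A^q_{w_q-1})^\perp\bigr)$, and we denote by $j_w$ its inclusion. Then
\[
P_w=\prod_q\cofib(P^q_{w_q-1}\to P^q_{w_q})
\]
factors as $j_w\pi_w$, where $\pi_wj_w\simeq\id$ and $\pi_wj_{w'}\simeq0$ for $w\neq w'$.

\begin{definition}
The $\cV$-$2$-category $S_n\cC$ has the same space of objects as $S_n\Cat^\sat(\cE)$. Its mapping category $S_n\cC(A,A')$ is the full subcategory of $\cC(A,A')$ spanned by the functors that preserve the members of the flags as well as their right orthogonals. Equivalently, these are the functors that commute with the projectors.
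\end{definition}

Flag-preserving functors are the same as morphisms of diagrams, so $S_n\cC$ is a locally full subcategory of the $2$-category of diagrams. The condition on right orthogonals passes to subquotients and to external tensor products. Hence $(Q,n)\mapsto S_n\cC$ is multisimplicial, and lax symmetric monoidal for the disjoint union of the sets $Q$.

We call a $1$-morphism of $S_n\cC$ \emph{pure of weight $w$} if it has the form $j_wg\pi_w$.

\begin{lemma}\label{lem:pure}
\leavevmode
\begin{enumerate}
\item The pure functors generate $S_n\cC(A,A')$.
\item The functor $\gr_w$ identifies the pure functors of weight $w$ with $\cC(\gr_wA,\gr_wA')$, and it annihilates those of other weights.
\item A composite of pure functors is zero unless they all have the same weight, in which case it is pure of that weight.
\item If $f$ and $f'$ are pure of weights $w$ and $w'$, then $\Hom(f,f')=0$ unless $w\geq w'$.
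\end{enumerate}
\end{lemma}

\begin{proof}
Any $f$ has a finite filtration with graded pieces $P_wf\simeq P_wfP_w$, which proves (1). The functor $\pi_w$ is a colocalization followed by a localization, so precomposition with it is fully faithful. Postcomposition with $j_w$ is also fully faithful. Together with the formulas for $\pi_wj_{w'}$, this proves (2) and (3). If $w_q<w'_q$, then $f$ takes values in the $w_q$th member of the $q$th flag and $f'$ takes values in its right orthogonal. This proves (4).
\end{proof}

\subsection{Additivity}

The next lemma is the place where we use that the framing of the torus is translation invariant.

\begin{lemma}\label{lem:flux}
Let $w$ be a real-valued function on the edges of an arrangement. Suppose that $w(e)\geq w(e')$ whenever there is a face $p$ with $e\subset s_p$ and $e'\subset t_p$. Then $w$ is constant.
\end{lemma}

\begin{proof}
Let $\theta(e)>0$ be the increase of height along $e$. For each face $p$, the paths $s_p$ and $t_p$ have the same total height. Hence
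\[
D_p=\sum_{e\subset s_p}\theta(e)w(e)-\sum_{e\subset t_p}\theta(e)w(e)
\]
is nonnegative, and it vanishes only if $w$ is constant on the boundary of $p$. Each edge occurs once in a left path and once in a right path, so $\sum_pD_p=0$. Thus $w$ is constant on the boundary of every face, and we conclude by connectedness.
\end{proof}

\begin{theorem}\label{thm:additivity}
Let $A$ be a labeling of the vertices of $\Gamma$ by objects of $S_n\cC$. Then the functors $\gr_w$ induce an equivalence
\[
Z(\Gamma,S_n\cC;A)\simeq\bigoplus_wZ(\Gamma,\cC;\gr_wA).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pure} (1) and Morita invariance, we may label each edge by a weight together with a pure functor of that weight. In simplicial degree $k$, the bar construction is then a direct sum indexed by the weights $w(e,j)$ of the edges of $\Gamma^{[k]}$.

Consider a nonzero summand. Applying Lemma \ref{lem:pure} (4) to the two-sided faces, we get $w(e,0)\geq\dots\geq w(e,k)$. Applying (3) and (4) to a face $p$ of $\Gamma$, we get $w(e,k)\geq w(e',0)$ for all $e\subset s_p$ and $e'\subset t_p$. By Lemma \ref{lem:flux}, every component of $w(-,0)$ is constant. The same inequalities then show that all the weights $w(e,j)$ are equal.

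The bar construction is therefore the direct sum of its simplicial subobjects of constant weight. By (2) and (3), the subobject of weight $w$ is mapped by $\gr_w$ equivalently onto the bar construction of $Z(\Gamma,\cC;\gr_wA)$, and it is annihilated by the other $\gr_{w'}$.
\end{proof}

\section{The modular Chern character}\label{sec:character}

\subsection{The construction}\label{sub:construction}

Let $S^Q_\bullet$ be the external smash product of $Q$ copies of the simplicial circle, and let $S^Q$ be its realization. The pointed set $S^Q_n$ consists of the weights and a base point $*$. There is a lax symmetric monoidal map
\[
S^Q_n\to\Ob S_n\cC,\qquad w\mapsto u_w,
\]
where $u_*=0$, and $u_w$ is the flag with $\gr_wu_w=u$ and no other nonzero graded piece.

Fix $(U,\Gamma,\Gamma_0)\in\cI$. For any arrangement $\Gamma'\subset\Gamma\cup\Gamma_0$, we set
\[
Z^n(\Gamma')=Z\Bigl(\Gamma',S_n\cC;\prod_vY_v\Bigr),
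\]
where $Y_v=S^Q_n$ if the vertex $v$ lies on a line of $\Gamma_0$, and $Y_v=\Ob S_n\cC$ otherwise. A vertex that survives a deletion keeps its type, so $Z^n$ is functorial for deletions. The constant labelings define compatible maps $\one[S^Q_n]\to Z^n(\Gamma')$. We write $\one\otimes-$ for the reduced tensor with a pointed space.

\begin{lemma}\label{lem:zigzag}
\leavevmode
\begin{enumerate}
\item If $\Gamma\subset\Gamma'\subset\Gamma\cup\Gamma_0$, then $Z^n(\Gamma')\to Z^n(\Gamma)$ is an equivalence.
\item If every vertex of $\Gamma'$ lies on a line of $\Gamma_0$, the constant labelings induce an equivalence $\one\otimes S^Q_n\simeq Z^n(\Gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A state sum vanishes as soon as one vertex is labeled by the zero category. Thus, in the decomposition of Theorem \ref{thm:additivity}, the summand of weight $w$ vanishes unless all the vertices on $\Gamma_0$ are labeled $u_w$. Over a fixed labeling $A$ of the vertices of $\Gamma$, the map in (1) is therefore the sum over $w$ of the maps
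\[
Z(\Gamma',\cC;\gr_wA,u)\to Z(\Gamma,\cC;\gr_wA),
\]
where all additional vertices are labeled $u$. These are equivalences by Proposition \ref{prop:delete}, applied one line at a time. In (2), the summand of weight $w$ is $Z(\Gamma',\cC;u)$. Using only the edge label $\id_u$, we see that it is $\one$.
\end{proof}

Combining this lemma with \eqref{eqn:pointing}, we obtain a diagram
\begin{equation}\label{eqn:zigzag}
\one[\Map(\Sigma_U,\Ob S_n\cC)]\longrightarrow Z^n(\Gamma)\xleftarrow{\ \sim\ }Z^n(\Gamma\cup\Gamma_0)\longrightarrow Z^n(\Gamma_0)\simeq\one\otimes S^Q_n
\end{equation}
under $\one[S^Q_n]$. It is natural on $\cI$ and lax symmetric monoidal in $(Q,n)$.

\begin{theorem}\label{thm:construction}
There is a morphism of $E_\infty$-ring spectra
\[
\tau_b\colon K(\Fun(\Sigma_b,\Cat^\sat(\cE)))\to\End(\one),
\]
natural in $b\in BG$ and in $\cE$. It induces a morphism of $E_\infty$-ring spectra
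\[
\ch^{(2)}_G\colon K^{(2)}(X)\to\cO(\cL^2X)^{hG},
\]
natural in $X$.
\end{theorem}

\begin{proof}
Let $K_Q$ be the realization of the multisimplicial space $n\mapsto\Map(\Sigma_U,\Ob S_n\cC)$. The symmetric sequence $(K_Q)$, with the external tensor product and the unit maps $S^Q\to K_Q$, is the commutative symmetric ring spectrum defining $K(\Fun(\Sigma_U,\Cat^\sat(\cE)))$, as in \cite[\S6.1]{GeH}.

Realizing \eqref{eqn:zigzag} in $n$, we obtain a diagram of commutative algebras under $(\one[S^Q])$ in the $\infty$-category of symmetric sequences in $\cV$. The base point of $S^\emptyset=S^0$ defines an idempotent $\varepsilon$ in each of these algebras. It is zero in the state sums, and inverting $1-\varepsilon$ replaces $\one[K_Q]$ and $\one[S^Q]$ by their reduced versions. We thus obtain a morphism of commutative algebras
\[
(\one\otimes K_Q)\to(\one\otimes S^Q)
\]
under $(\one\otimes S^Q)$. By adjunction, this is a morphism of commutative symmetric ring spectra $K_Q\to\Omega^\infty\Sigma^Q\End(\one)$. It defines a morphism of $E_\infty$-ring spectra
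\[
K(\Fun(\Sigma_U,\Cat^\sat(\cE)))\to\End(\one),
\]
which is a natural transformation between functors on $\cI$. Both functors invert all morphisms of $\cI$. By Lemma \ref{lem:nerve}, the transformation descends to $|\cI|\simeq BG$. This defines $\tau$.

Finally, we have
\[
\cO(\cL^2X)^{hG}\simeq\lim_{b\in BG}\ \lim_{x\colon\Sigma_b\to X(\cE)}\End(\one),
\]
where the inner limit is over all pairs $(\cE,x)$. Each $x$ induces an exact symmetric monoidal functor $x^*\colon\Cat^\sat(X)\to\Fun(\Sigma_b,\Cat^\sat(\cE))$. We define $\ch^{(2)}_G$ to be the limit of the maps $\tau_b\circ K(x^*)$.
\end{proof}

\subsection{State sums on the circle}

To compare $\ch^{(2)}_G$ with $\ch^{(2)}$, we must relate state sums to the circle-invariant trace. Let $C$ be an oriented circle and $\cX$ a local system of $\cV$-categories on $C$. We denote by $\Tr_C(\cX)\in\cV$ the trace of the monodromy on the category of $\cX$-modules. By \cite[Theorem 2.14]{HSS}, this is a symmetric monoidal functor of $\cX$, natural in $C\in BS^1$. A section $y$ of $\Ob\cX$ is a morphism from the unit local system to $\cX$, and so it induces a map $\Tr_C(y)\colon\one\to\Tr_C(\cX)$.

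For a finite nonempty subset $M\subset C$, let $z(M,\cX)$ be the one-dimensional analogue of \eqref{eqn:Z0}. It is the colimit, over the labelings of $M$ by objects of $\cX$, of the tensor product of the morphism objects attached to the arcs of $C\smallsetminus M$. As in Proposition \ref{prop:functorial}, it is functorial for deleting and duplicating points. Let $M^{[k]}$ be obtained by replacing each point with $k+1$ points, and set
\[
\HH_M(\cX)=\bigl|z(M^{[\bullet]},\cX)\bigr|.
\]
We direct the arcs so that this is the cyclic bar construction for the trace of the monodromy.

The proof of the next lemma adapts the uniqueness argument by which To\"en and Vezzosi construct the circle-invariant trace \cite[\S2.3]{TV}.

\begin{lemma}\label{lem:circle}
There is a lax symmetric monoidal transformation $z(M,\cX)\to\Tr_C(\cX)$, natural in $(C,M)$ and in $\cE$, that sends the labeling defined by a section $y$ to $\Tr_C(y)$.
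\end{lemma}

\begin{proof}
Let $\cW$ be the presentably symmetric monoidal $\infty$-category freely generated by objects $c_a$ indexed by the arcs $a$. Let $\cX_M$ be the local system of $\cW$-categories which, on the universal cover of $C$, is freely generated by the chain of lifted arcs, with morphism object $c_a$ along each lift of $a$.

The trace $\Tr_C$ is defined with coefficients in $\cW$, it is natural in the coefficients, and for fixed $C$ it is again computed by the cyclic bar construction \cite{Ber}. Put $m=|M|$. The bar construction for $\cX_M$ is the tensor of $\bigotimes_ac_a$ with the simplicial set of chains of integers $i_0\leq\dots\leq i_k\leq i_0+m$. This is a standard paracyclic simplex, with contractible realization $\mathbb R\times\Delta^{m-1}$. Hence
\[
\Tr_C(\cX_M)\simeq\bigotimes_ac_a.
\]
The right-hand side has a contractible space of endomorphisms in $\cW$. This equivalence is therefore unique, and so it is coherently natural in $(C,M)$. The same argument, with several families of generators, shows that it is compatible with the diagonal maps $\cX_M(c\otimes c')\to\cX_M(c)\otimes\cX_M(c')$.

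As in Proposition \ref{prop:functorial}, $z(M,\cX)$ is the colimit of $\bigotimes_ac_a$ over all families $c_a\in\cE$ equipped with a morphism $\cX_M(c)\to\cX$. Applying $\Tr_C$ to these morphisms gives the desired transformation. For a section $y$, we have $c_a=\one$, and the morphism factors as $\cX_M(\one)\to\one\xrightarrow{y}\cX$. The first map induces the identity of $\one$ on traces, because it is already defined with coefficients in spaces.
\end{proof}

\subsection{Comparison with the iterated trace}

\begin{theorem}\label{thm:comparison}
The square in Theorem \ref{thm:A} commutes, naturally in $X$.
\end{theorem}

\begin{proof}
We first spell out the composite through $\K^{(2)}(X)$ at a point $x\colon C\times C'\to X(\cE)$, where $(C,C')\in BT^2$. It begins with the exact functor
\[
\Tr_C\colon\Fun(C\times C',\Cat^\sat(\cE))\to\Fun(C',\cE),
\]
and continues with the Chern character of \cite[Theorem 6.5]{HSS}. By construction, the latter is a value of a transformation of additive invariants $K(\cA)\to\Hom(\one,\Tr_{C'}(\cA_\cE))$, which sends an object $y$ of $\cA$ to $\Tr_{C'}(y)$. Here $\cA$ is a module over the relevant category of perfect complexes, and $\cA_\cE$ is its pullback to $C'\times\Spec\cE$. We evaluate this transformation on the $S_\bullet$-construction, whose pullback is the constant local system $S_\bullet\cE$. It follows that the composite is the map of spectra obtained by realizing
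\begin{equation}\label{eqn:HSS}
\one[\Map(C\times C',\Ob S_n\cC)]\xrightarrow{A\mapsto\Tr_{C'}(\Tr_CA)}\Tr_{C'}(S_n\cE)\xleftarrow{\ \sim\ }\one\otimes S^Q_n.
\end{equation}
The last map is induced by the objects $\Tr_C(u_w)$, and it is an equivalence by the additivity of Hochschild homology. We must identify \eqref{eqn:zigzag} with \eqref{eqn:HSS}, naturally in $(C,C')$ and in $n$.

\emph{Step 1: grids.}
Using a mapping cylinder, we may assume that $BT^2\to BG$ is represented by an open subset $\bB'\subset\bB$ over which $\Sigma=C\times C'$. Call the circles $C\times\{y\}$ \emph{rows} and the circles $\{y\}\times C'$ \emph{columns}. We choose the height over $\bB'$ so that the rows and columns are lines and the columns are directed like the arcs of $C'$. The orientation of $T^2$ has so far been arbitrary. We fix it so that $2$-cells cross the columns in the direction of the arcs of $C$.

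Let $\cI'\subset\cI$ consist of the triples with $U\subset\bB'$ such that all lines are rows or columns, and a row of $\Gamma_0$ lies between any two consecutive rows of $\Gamma$. The proof of Lemma \ref{lem:nerve} gives $|\cI'|\simeq\bB'$, provided that we take the rows of $\Theta_0$ to be sufficiently dense. It suffices to make the comparison naturally on $\cI'$.

Let $M\subset C$ be the set of columns of $\Gamma$, and let $N,N_0\subset C'$ be the sets of rows of $\Gamma$ and $\Gamma_0$. We write $(M,N)$ for the arrangement with columns $M$ and rows $N$. Deleting the columns of $\Gamma_0$, we can replace the state sums in \eqref{eqn:zigzag} by
\begin{equation}\label{eqn:grid}
Z^n(M,N)\xleftarrow{\ \sim\ }Z^n(M,N\cup N_0)\longrightarrow Z^n(M,N_0)\simeq\one\otimes S^Q_n.
\end{equation}
Indeed, the first map is an equivalence by Lemma \ref{lem:zigzag} (1). Moreover, $Z^n(\Gamma_0)$ and $Z^n(M,N_0)$ both receive deletion maps from the state sum of $\Gamma_0\cup(M,N_0)$, and Lemma \ref{lem:zigzag} (2) identifies all three with $\one\otimes S^Q_n$.

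\emph{Step 2: collapsing the rows.}
Let $\cH_n$ be the $\cV$-category with space of objects $\Map(C,\Ob S_n\cC)$ and morphism objects
\[
\cH_n(A,A')=\HH_M(S_n\cC(A,A')).
\]
It is obtained by change of enrichment along the symmetric monoidal functor $\HH_M$. A weight-preserving monodromy acts on $S_n\cC(A,A')$, and by Lemma \ref{lem:pure} (4), a cyclic chain of pure functors contributes to $\HH_M$ only if its weight is constant. Hence
\[
\cH_n(A,A')\simeq\bigoplus_w\HH_M(\cC(\gr_wA,\gr_wA')).
\]
Together with \eqref{eqn:kunneth}, this shows that $\cH_n(u_w,u_{w'})$ is $\one$ for $w=w'$ and zero otherwise, and that composition induces an equivalence
\begin{equation}\label{eqn:factor}
\bigoplus_w\cH_n(A,u_w)\otimes\cH_n(u_w,A')\simeq\cH_n(A,A').
\end{equation}

For $N'\subset N\cup N_0$, let $z^n(N')$ be the version of $z(N',\cH_n)$ in which the points of $N_0$ are labeled by elements of $S^Q_n$. Every arc of $C'\smallsetminus N$ contains a point of $N_0$. So \eqref{eqn:factor} gives a diagram
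\begin{equation}\label{eqn:collapsed}
z^n(N)\xleftarrow{\ \sim\ }z^n(N\cup N_0)\longrightarrow z^n(N_0)\simeq\one\otimes S^Q_n.
\end{equation}

This diagram maps to \eqref{eqn:grid}. To see this, pass to the universal cover of $(M,N')^{[k]}$ and collapse each row, with its two-sided faces, to a point. We obtain a $2$-category with one object for each lift of $N'$, in which the mapping category between consecutive objects is the chain of lifts of $M^{[k]}$. The collapse is a strict, $\Lambda$-equivariant, active functor, and it commutes with deletions and with simplicial operators. A $\Lambda$-equivariant labeling of its target consists of a local system on $C$ for each point of $N'$, together with a labeling of $M^{[k]}$ in the local system of mapping categories for each arc of $C'\smallsetminus N'$. The construction of Proposition \ref{prop:functorial}, realized in $k$, thus gives $z^n(N')\to Z^n(M,N')$.

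The map \eqref{eqn:pointing} factors through $z^n(N)$, since a local system on $C\times C'$ is a section of $\Ob\cH_n$ over $C'$. Therefore $\tau$ is computed by \eqref{eqn:collapsed}.

\emph{Step 3: taking traces.}
Lemma \ref{lem:circle} gives a lax symmetric monoidal transformation $\HH_M\to\Tr_C$. Since $\Tr_C$ is symmetric monoidal, applying it to the entries of a diagram defines a $\cV$-functor
\[
\cH_n\to S_n\cE,\qquad A\mapsto\Tr_CA,
\]
natural in $n$. It lands in $S_n\cE$ because the trace preserves dualizable objects and sends localization sequences to cofiber sequences \cite[Theorem 3.4]{HSS}.

Applying Lemma \ref{lem:circle} to $C'$, we obtain compatible maps from the three terms of \eqref{eqn:collapsed} to $\Tr_{C'}(S_n\cE)$. By the last assertion of that lemma, they restrict on local systems to the first map of \eqref{eqn:HSS}, and on $z^n(N_0)\simeq\one\otimes S^Q_n$ to the second. Hence \eqref{eqn:collapsed} and \eqref{eqn:HSS} define the same map to $\one\otimes S^Q_n$.

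All these diagrams are natural in $n$, and they are compatible with adjoining an index $q$ with $n_q=1$. So the identification respects the structure maps of the spectra. It is also natural on $\cI'$ and in $\cE$. Taking the limit over $(C,C',\cE,x)$ completes the proof.
\end{proof}

\section{The symmetries of the motivic Chern character}\label{sec:motivic}

\subsection{The Dehn twist}

\begin{proposition}\label{prop:dehn}
The character $\ch^{(2)}$ lifts to a natural morphism of $E_\infty$-ring spectra $\K^{(2)}(X)\to\cO(\cL^2X)^{h(T^2\rtimes\langle\delta\rangle)}$.
\end{proposition}

\begin{proof}
Let $Y$ be the quotient prestack $(\cL X)_{hS^1}$, so that $\Perf(Y)=\Perf^{S^1}(\cL X)$. An $\cE$-point of $(\cL Y)_{hS^1}$ consists of an oriented circle $C'$, a principal $S^1$-bundle $\Sigma\to C'$, and a map $\Sigma\to X(\cE)$. Every such bundle is trivial. Its gauge group is $\Map(S^1,S^1)\simeq S^1\times\Z$, and a generator of $\Z$ acts on $\Sigma$ by $\delta$. Hence
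\[
(\cL Y)_{hS^1}\simeq(\cL^2X)_{h(T^2\rtimes\langle\delta\rangle)}.
\]
The categorified Chern character induces a morphism $\K^{(2)}(X)\to\K(Y)$ \cite[Corollary 6.16]{HSS}. We compose it with the Chern character $\K(Y)\to\cO(\cL Y)^{hS^1}$ of \cite[Theorem 6.5]{HSS}. The composite lifts $\ch^{(2)}$, by naturality of the Chern character with respect to the $S^1$-invariant map $\cL X\to Y$.
\end{proof}

\subsection{The character of a symbol}\label{sub:symbols}

Let $F$ be a field of characteristic zero and let $X=\Spec F$, over the base $\Q$. Then $\cO(\cL X)=\HH(F)=S^1\otimes F$ and $\cO(\cL^2X)=T^2\otimes F$. By the higher Hochschild--Kostant--Rosenberg theorem \cite{Pir}, $\pi_*(T^2\otimes F)$ is the free graded-commutative $F$-algebra on $\Omega^1_{F/\Q}\otimes\widetilde H_*(T^2;\Q)$.

Let $\gamma_1,\gamma_2$ be the standard basis of $H_1(T^2)$. Each $\gamma\in H_1(T^2)$ acts on $\pi_*(T^2\otimes F)$ by a derivation $d_\gamma$ of degree $1$. These derivations anticommute, and we abbreviate $d_i=d_{\gamma_i}$. Given algebraically independent elements $x_j\in F$, set
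\[
\xi_j(\gamma)=x_j^{-1}d_\gamma x_j,\qquad
\zeta_j=d_2\xi_j(\gamma_1)=x_j^{-1}d_2d_1x_j-x_j^{-2}\,d_2x_j\,d_1x_j.
\]
The differentials of the $x_j$ are linearly independent. So the elements $\xi_j(\gamma_1)$, $\xi_j(\gamma_2)$, and $\zeta_j$ freely generate a graded-commutative $\Q$-subalgebra. An element $g\in\GL_2(\Z)$ acts on it by
\begin{equation}\label{eqn:action}
g\,\xi_j(\gamma)=\xi_j(g\gamma),\qquad g\,\zeta_j=\det(g)\,\zeta_j.
\end{equation}

The endomorphism ring of the unit of $\Mot^\sat(F)$ is $K(F)$ \cite[Remark 6.14]{HSS}. For $n\geq1$, we therefore have a homomorphism
\[
K_n(F)\simeq\pi_{n+1}B\GL_1(K(F))\to\pi_{n+1}\K^{(2)}(F).
\]
Let $y_n$ be the image of the symbol $\{x_1,\dots,x_n\}$.

\begin{lemma}\label{lem:symbol}
The image of $y_n$ in $\pi_{n+1}(T^2\otimes F)$ is, up to sign,
\[
\omega_n=\sum_{j=1}^n(-1)^{j-1}\zeta_j\prod_{i\neq j}\xi_i(\gamma_1).
\]
\end{lemma}

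\begin{proof}
On endomorphisms of the unit, the categorified Chern character $\Mot^\sat(F)\to\Perf(\HH(F))$ induces the Dennis trace $K(F)\to\HH(F)$ \cite[Remarks 6.12 and 6.23]{HSS}. This is a ring map, and it sends a unit $x\in K_1(F)$ to $\pm x^{-1}d_1x$. So $y_n$ is sent to the image in $\pi_{n+1}\K(\HH(F))$ of the class
\[
\pm\xi_1(\gamma_1)\cdots\xi_n(\gamma_1)\in\pi_n\HH(F)\simeq\pi_{n+1}B\GL_1(\HH(F)).
\]

For a rational $E_\infty$-ring $R$, the Chern character on $B\GL_1(R)$ takes the monodromy of a line bundle. It is therefore the composite
\[
B\GL_1(R)\to\Map(S^1,B\GL_1(S^1\otimes R))\to\GL_1(S^1\otimes R),
\]
where the first map is induced by the tautological circle of ring maps $R\to S^1\otimes R$. Identify the higher homotopy groups of $\GL_1$ with those of the underlying ring by translation, which commutes with ring maps. The composite then becomes, up to sign, the operator $\pi_nR\to\pi_{n+1}(S^1\otimes R)$ given by the fundamental class of the circle. For $R=\HH(F)$, this operator is $d_2$. The formula now follows from the Leibniz rule.
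\end{proof}

\begin{proposition}\label{prop:stabilizer}
Suppose that $\operatorname{trdeg}_\Q F\geq2$. The pointwise stabilizer in $\GL_2(\Z)$ of the image of $\pi_*\K^{(2)}(F)$ in $\pi_*(T^2\otimes F)$ is $\langle\delta\rangle$. The pointwise stabilizer of the image of $\pi_*K^{(2)}(F)$ is $\SL_2(\Z)$.
\end{proposition}

\begin{proof}
By \eqref{eqn:action}, an element $g$ fixes $\omega_1=\zeta_1$ if and only if $\det g=1$. Such an element fixes $\omega_2=\zeta_1\xi_2(\gamma_1)-\zeta_2\xi_1(\gamma_1)$ if and only if $g\gamma_1=\gamma_1$, that is, if and only if $g\in\langle\delta\rangle$. Together with Proposition \ref{prop:dehn}, this proves the first assertion.

The image of $\pi_*K^{(2)}(F)$ is fixed by $\SL_2(\Z)$, by Theorem \ref{thm:A}. It contains $\omega_1$, because $y_1$ comes from the automorphism $x_1$ of the identity functor of $\Perf(F)$. This proves the second assertion.
\end{proof}

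\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $g\in\SL_2(\Z)$ send $\gamma_1$ to $\gamma_2$. For $n\geq2$, the elements $\omega_n$ and $g\omega_n$ are nonzero and involve different monomials. So no nonzero multiple of $\omega_n$ is $\SL_2(\Z)$-invariant. By Theorem \ref{thm:A}, no nonzero multiple of $y_n$ comes from $\pi_{n+1}K^{(2)}(F)$.

If $F=\mathbb C$, choose infinitely many disjoint subsets of cardinality $n$ in a transcendence basis. The corresponding elements $\omega_n$ involve disjoint sets of generators, so no nontrivial linear combination of them is fixed by $g$. The corresponding classes $y_n$ are therefore linearly independent in the cokernel.
\end{proof}

\end{document}
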